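\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\acc}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stochastic Stability of Monotone Dynamical Systems:\\ Reducible Drifts and Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
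\maketitle

\begin{abstract}
We locate the zero-noise limits of a dissipative differential equation that is cooperative with respect to an arbitrary solid cone. The drift need not be irreducible, and the noise may be degenerate: one Wiener process can suffice. We prove that the stationary measures concentrate exponentially fast on the minimal quasi-attractors. Each of these sets has a least and a greatest element, and the two are joined by a continuum of equilibria. For strongly monotone flows we obtain the arcs of Lyapunov stable equilibria that Jiang, Sheng and Wang found under nondegenerate noise. For analytic systems, reducible or not, every zero-noise limit is a finite convex combination of Dirac measures at asymptotically stable equilibria. A smooth reducible example shows that in general all the mass may lie on unstable equilibria. We apply the results to positive feedback circuits with noise in a single equation.
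\end{abstract}

\section{Introduction}

A monotone dynamical system preserves the partial order defined by a convex cone. Smale \cite{Smale} showed that this does not rule out complicated orbits. Hirsch \cite{H85,H88} showed that such orbits are exceptional when the system is \emph{strongly} monotone, since a generic bounded orbit then approaches the equilibria. The theory is surveyed in \cite{HS,Smith}. Much less is known when the order is merely preserved (see \cite{AHS}), although this is the usual situation for cascades and for networks whose interactions saturate.

The effect of noise on such systems has been studied in two ways. One follows individual trajectories and leads to synchronization results \cite{AC,FGS}. The other follows distributions and asks where the stationary measures go as the noise vanishes. We take the second point of view. Consider a cooperative system
\begin{equation}\label{ode}
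\frac{\mathrm dx}{\mathrm dt}=b(x),\qquad x\in\R^r,
\end{equation}
with $b$ of class $C^1$, and its perturbation
\begin{equation}\label{sde}
\mathrm dX^\eps_t=b(X^\eps_t)\,\mathrm dt+\eps\sigma(X^\eps_t)\,\mathrm dW_t .
\end{equation}
Here $W$ is an $m$-dimensional Wiener process, $m\ge1$ is arbitrary, and $\sigma:\R^r\to\R^{r\times m}$ is locally Lipschitz. A \emph{zero-noise limit} is a weak limit of stationary measures $\mu^{\eps_n}$ of \eqref{sde} with $\eps_n\to0$.

For general drifts, Freidlin and Wentzell \cite{FW} locate the zero-noise limits when the noise is nondegenerate and there are finitely many equivalence classes for the quasipotential. Further results concern invariance of the limits and their behavior near given attractors and repellers \cite{CDJZ,HJLY,XCJ}. Ruelle \cite{Ruelle} proved concentration on quasi-attractors for perturbations of small bounded size. White noise is different, because a chain of small jumps may be so long that its action is not small.

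For cooperative \emph{irreducible} drifts, Bena\"im and Hirsch \cite{BH} proved that the invariant measures of constant-step stochastic approximations concentrate on stable equilibria. The work closest to ours is that of Jiang, Sheng and Wang \cite{JSW}. They assume that \eqref{ode} is dissipative, cooperative for the standard orthant and irreducible, that $\sigma\sigma^T$ is positive definite, and that two Lyapunov conditions hold. They prove that each connected component of the support of a zero-noise limit lies in an arc of Lyapunov stable equilibria. Both papers rely on strong monotonicity, through Hirsch's classification of chain-transitive sets \cite{H99}. We know of no corresponding result without it.

In this paper we drop irreducibility, allow any solid cone, and replace nondegeneracy by the requirement that the noise can push the linearized system into the interior of the cone. We show that the stationary measures are exponentially small away from the minimal quasi-attractors (Theorem \ref{thmA}), and we describe the order structure of these sets (Theorem \ref{thmB}). The main theorem of \cite{JSW} follows as a special case, now with degenerate noise allowed (Corollary \ref{cor}(i)). Its conclusion also holds without irreducibility if the drift is analytic or the set of equilibria is totally disconnected (Corollary \ref{cor}(ii),(iii)). It is false for general reducible systems (Example \ref{ex1}), which is why Theorem \ref{thmA} is stated in terms of quasi-attractors.

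The main step is to show that from every point some minimal quasi-attractor can be reached with arbitrarily small action. We start near a recurrent point and apply an upward kick of size $h$ once per return time. The kicked orbit dominates a bounded increasing sequence. Within $O(1/h)$ kicks this sequence must slow down, and where it does so it forms a barrier for the flow. Each kick costs $O(h^2)$, so the total action is $O(h)$, however long the return time is.

Several ingredients come from earlier work. Pushing a recurrent point upward in order to find an equilibrium is an idea of Hirsch \cite{H85,H88}. Our maps $P$ and $Q$ are relatives of the upper and lower limit sets of Tak\'a\v{c} \cite{Takac}. To pass from zero action to small measure we balance the flux through a neighborhood of an attractor, as in \cite{JSW,XCJ}. For strongly monotone flows, arcs of equilibria and their exclusion in the analytic case are known from work of Mierczy\'nski, Jiang and Hirsch; see \cite{H99} and its references. Our treatment of the analytic case is by a parity argument that does not use strong monotonicity.

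Section \ref{s2} fixes notation and collects the known results we use. Section \ref{s3} states the theorems. Section \ref{s4} studies the quasipotential, and Section \ref{s5} completes the proofs. Section \ref{s6} treats the biochemical control circuit and two examples.

\section{Notations and Preliminaries}\label{s2}

Let $K\subset\R^r$ be a closed convex cone with $K\cap(-K)=\{0\}$ and $\Int K\neq\emptyset$. We write $x\le y$, $x<y$ and $x\ll y$ when $y-x$ lies in $K$, $K\setminus\{0\}$ and $\Int K$, respectively, and $[x,y]=\{z:x\le z\le y\}$. Fix a vector $e\gg0$ and a linear functional $\ell$ such that
\begin{equation}\label{unit}
-|v|e\le v\le|v|e\quad(v\in\R^r),\qquad |v|\le\ell(v)\quad(v\in K).
\end{equation}
Thus $[x,y]$ is compact, its diameter tends to $0$ with $|y-x|$, and bounded monotone sequences converge. A \emph{continuum} is a nonempty compact connected set. The open ball of radius $\delta$ about $x$ is $B_\delta(x)$.

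Let $\Phi_t$ be the flow of \eqref{ode}, assumed defined for all $t\ge0$, and let $\E$ be its set of equilibria. The limit sets of $x$ are $\omega(x)$ and $\alpha(x)$, and $x$ is \emph{recurrent} if $x\in\omega(x)$. System \eqref{ode} is \emph{cooperative} if $\lambda(Db(x)v)\ge0$ whenever $v\in K$ and $\lambda$ is a linear functional with $\lambda\ge0$ on $K$ and $\lambda(v)=0$. This is equivalent to monotonicity of $\Phi_t$. For $K=\R^r_+$ it means that $\partial b_i/\partial x_j\ge0$ for $i\ne j$. The flow is \emph{strongly monotone} on a set if $\Phi_t(x)\ll\Phi_t(y)$ for all $t>0$ and all $x<y$ in that set.

For $v\in\R^r$, let $\Phi^v_t$ be the local flow of $b+v$. We use three standard properties of cooperative systems (see \cite[Section 3]{HS} and \cite[Theorem 1.2.1]{Smith}). They hold for as long as the solutions exist.
\begin{enumerate}[(M1)]
\item If $x\le y$ and $v\le w$, then $\Phi^v_t(x)\le\Phi^w_t(y)$ for $t>0$. The inequality is $\ll$ if $x\ll y$ or $v\ll w$.
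\item For $t\ge0$, $D\Phi^v_t(x)$ preserves $K$ and $\Int K$. Hence each of the relations $b+v\ge0$, $b+v\gg0$, $b+v\le0$, $b+v\ll0$ persists along forward orbits of $\Phi^v$.
\item If the forward orbit of $x$ under $\Phi^v$ is bounded, and $\Phi^v_\tau(x)\gg x$ or $\Phi^v_\tau(x)\ll x$ for some $\tau>0$, then this orbit converges to a zero of $b+v$.
\end{enumerate}
We call $z$ an \emph{upper barrier} if $\Phi_\tau(z)\ll z$ for some $\tau>0$, and a \emph{lower barrier} if $\Phi_\tau(z)\gg z$ for some $\tau>0$. By (M2), $z$ is an upper barrier if $b(z)\ll0$ and a lower barrier if $b(z)\gg0$.

An \emph{attractor} is a nonempty compact invariant set $\A$ that attracts some neighborhood of itself uniformly. Its basin is open, and compact subsets of the basin are attracted uniformly. We use two elementary facts.
\begin{enumerate}[({A}1)]
\item For each neighborhood $O$ of $\A$ there are a bounded open set $U\supset\A$ and $\tau>0$ with $\Phi_\tau(\overline U)\subset U$ and $\Phi_t(\overline U)\subset O$ for all $t\ge0$.
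\item If $a\ll c$ and $b(a)\gg0\gg b(c)$, then $\Phi_t$ maps $[a,c]$ into its interior for $t>0$. So $\bigcap_{t\ge0}\Phi_t[a,c]$ is an attractor, and it contains $\E\cap[a,c]$.
\end{enumerate}
The system is \emph{dissipative} if it has an attractor $\Lambda$ with basin $\R^r$. A \emph{quasi-attractor} is a nonempty intersection of attractors. It is \emph{minimal} if it contains no other quasi-attractor.

\begin{lem}\label{bounded}
If \eqref{ode} is dissipative and $x\in\R^r$, then the forward orbits of $x$ under $\Phi^v$, for all small $|v|$, lie in one bounded set.
\end{lem}
\begin{proof}
Take a closed ball $D$ whose interior contains $x$ and $\Lambda$, and $\tau>0$ with $\Phi_\tau(D)\subset\Int D$. For small $|v|$, $\Phi^v_t$ is uniformly close to $\Phi_t$ on $[0,\tau]\times D$, so $\Phi^v_\tau(D)\subset D$. Now iterate.
\end{proof}

Since $\sigma\sigma^T$ may be singular, we define the quasipotential through controls. For $u\in L^2([0,T],\R^m)$, with norm $\|u\|$, let $\varphi^{x,u}$ solve
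\[
\dot\varphi=b(\varphi)+\sigma(\varphi)u(t),\qquad\varphi(0)=x .
\]
For fixed $u$, the map $x\mapsto\varphi^{x,u}(T)$ is continuous on an open domain. By Gronwall's inequality, for each compact $D$ and $T>0$ there are $M,\eta>0$ such that
\begin{equation}\label{gron}
\sup_{t\le T}|\varphi^{x,u}(t)-\Phi_t(x)|\le M\|u\|\qquad\text{for }x\in D,\ \|u\|\le\eta .
\end{equation}
The \emph{quasipotential} from $x$ to a set $G$ is
\[
V(x,G)=\inf\big\{\tfrac12\|u\|^2:\ T>0,\ u\in L^2([0,T],\R^m),\ \varphi^{x,u}(T)\in G\big\}.
\]
We write $x\acc y$ if $V(x,B_\delta(y))=0$ for every $\delta>0$.

\begin{lem}\label{acc}
The relation $\acc$ is transitive, and $x\acc y$ for all $y\in\omega(x)$. If $\A$ is an attractor, $x\in\A$ and $x\acc y$, then $y\in\A$.
\end{lem}
\begin{proof}
A control that takes $y$ into $B_\delta(z)$ also takes a neighborhood of $y$ there. Concatenating controls therefore gives transitivity. The second assertion follows by taking $u=0$. For the third, apply (A1) with $O$ the $\delta$-neighborhood of $\A$. By \eqref{gron}, every control of small enough norm takes $\overline U$ into $U$ in time $\tau$, along paths that stay within $2\delta$ of $\A$. Repeating this on successive intervals of length $\tau$ gives $\operatorname{dist}(y,\A)\le2\delta$, and $\delta$ is arbitrary.
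\end{proof}

Let $X^{\eps,x}_t$ be the solution of \eqref{sde} starting at $x$. We agree that after an explosion it belongs to no subset of $\R^r$. A probability measure $\mu^\eps$ is \emph{stationary} if $\mu^\eps(G)=\int\PP\{X^{\eps,x}_t\in G\}\,\mu^\eps(\mathrm dx)$ for all Borel sets $G$ and all $t>0$. It need not be unique.

We shall also need the following two results.

\begin{lem}[Browder \cite{Browder}; see also \cite{SS}]\label{browder}
Let $Y\subset\R^r$ be nonempty, compact and convex, and let $F:[0,1]\times Y\to Y$ be continuous. Then $\{(t,z):F(t,z)=z\}$ contains a continuum that meets both $\{0\}\times Y$ and $\{1\}\times Y$.
\end{lem}

\begin{lem}[{\L}ojasiewicz; see \cite{BM}]\label{loj}
Semianalytic sets are locally connected, and their connected components are semianalytic. The projection of a compact semianalytic set to a line is a finite union of points and intervals. A bounded map $(0,s_0)\to\R^r$ with semianalytic graph is given, for small $s$, by a convergent power series in $s^{1/k}$ for some integer $k\ge1$.
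\end{lem}

\section{Main Results}\label{s3}

Our hypotheses are as follows.

\medskip
\noindent\textbf{(H1)} System \eqref{ode} is cooperative with respect to $K$ and dissipative.

\medskip
\noindent\textbf{(H2)} For each $x\in\R^r$ there are $T>0$ and $u\in L^2([0,T],\R^m)$ such that
\[
R(x,T,u):=\int_0^T D\Phi_{T-s}(\Phi_s(x))\,\sigma(\Phi_s(x))\,u(s)\,\mathrm ds\gg0 .
\]

\begin{rmk}\label{rmkH}
(i) Taking $u=\delta^{-1}\xi\mathbf 1_{[0,\delta]}$ with $\delta$ small shows that (H2) holds at $x$ if $D\Phi_T(x)\sigma(x)\xi\gg0$ for some $T>0$ and $\xi\in\R^m$. This covers each of the following cases.
\begin{enumerate}[(a)]
\item The range of $\sigma(x)$ meets $\Int K$. In particular, nondegenerate noise satisfies (H2).
\item $K=\R^r_+$, $Db(x)$ is irreducible, and the range of $\sigma(x)$ contains a vector $v>0$.
\item $K=\R^r_+$, the range of $\sigma(x)$ contains a vector $v>0$, and every index can be reached from $\{j:v_j>0\}$ along arrows $j\to i$ with $\partial b_i/\partial x_j(x)>0$.
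\end{enumerate}

(ii) No growth or Lyapunov condition is imposed. Such conditions serve only to guarantee that zero-noise limits exist. For example, let $L_\eps$ be the generator of \eqref{sde}, and suppose that a positive definite quadratic form $\Psi$ satisfies $L_\eps\Psi\le c_1-c_2|x|^2$ with $c_1,c_2>0$ for all small $\eps$. Then stationary measures exist and have bounded second moments, so they are tight (see \cite{Khas}).
\end{rmk}

\begin{thm}\label{thmA}
Assume {\rm(H1)} and {\rm(H2)}. Let $G$ be a compact set that meets no minimal quasi-attractor of \eqref{ode}. Then there are $\kappa,\eps_0>0$ such that
\[
\mu^\eps(G)\le\exp(-\kappa/\eps^2)
\]
for every $\eps\in(0,\eps_0]$ and every stationary measure $\mu^\eps$ of \eqref{sde}. If $\mu$ is a zero-noise limit, then each connected component of $\supp\mu$ is contained in a single minimal quasi-attractor.
\end{thm}

The second theorem describes these sets. It concerns only the deterministic system.

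\begin{thm}\label{thmB}
Assume {\rm(H1)}, and let $\C$ be a minimal quasi-attractor. Then $\C$ has a least element $q$ and a greatest element $p$, and the following hold.
\begin{enumerate}[\rm(i)]
\item $\C$ contains a continuum of equilibria that contains $q$ and $p$. Moreover, there are points $q_h\ll q$ and $p_h\gg p$ with $b(q_h)\gg0\gg b(p_h)$ that tend to $q$ and $p$ as $h\downarrow0$.
\item If $q=p$, then $p$ is Lyapunov stable. If in addition $p$ is isolated in $\E$, it is asymptotically stable.
\item If the flow is strongly monotone on $[q,p]$, then $\C$ is a possibly degenerate arc of Lyapunov stable equilibria, totally ordered by $\ll$.
\item If $b$ is real analytic, then $\C$ is a single asymptotically stable equilibrium, and there are only finitely many minimal quasi-attractors.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Assume {\rm(H1)} and {\rm(H2)}, and let $\mu$ be a zero-noise limit.
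\begin{enumerate}[\rm(i)]
\item If the flow is strongly monotone, each connected component of $\supp\mu$ lies in a possibly degenerate arc of Lyapunov stable equilibria.
\item If $\E$ is totally disconnected, $\supp\mu$ consists of Lyapunov stable equilibria.
\item If $b$ is real analytic or $\E$ is finite, $\mu$ is a finite convex combination of Dirac measures at asymptotically stable equilibria.
\end{enumerate}
\end{cor}

\begin{rmk}
The hypotheses of \cite{JSW} imply (H1), (H2) and strong monotonicity. So Corollary \ref{cor} contains Theorem 3.1 and Corollary 3.2 of that paper. Even in that setting, Theorem \ref{thmA} excludes more points. For instance, let $r=1$ and $b(x)=x^4\sin^2(1/x)$ near $0$. The origin is Lyapunov stable, but by Theorem \ref{thmB}(i) it belongs to no minimal quasi-attractor.
\end{rmk}

\begin{rmk}
Outside the cases of Corollary \ref{cor}, a minimal quasi-attractor may contain points that are not equilibria. We do not decide whether a zero-noise limit can charge such points.
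\end{rmk}

\section{Quasipotential for Monotone Flows}\label{s4}

In this section (H1) and (H2) are in force. The choice $\sigma=I$ satisfies (H2), so all conclusions that do not involve $\acc$ hold under (H1) alone.

We first attach two equilibria to each recurrent point.

\begin{lem}\label{env}
Let $x$ be recurrent. For all small $h>0$, $\Phi^{he}_t(x)$ converges as $t\to\infty$ to a point $p_h(x)$ with $b(p_h(x))=-he$. As $h\downarrow0$, $p_h(x)$ decreases to an equilibrium $P(x)$. Moreover:
\begin{enumerate}[\rm(i)]
\item $x\le P(x)\ll p_h(x)$;
\item $P(x)\le z$ for every upper barrier $z\ge x$;
\item $P(P(x))=P(x)$, and $P(x)\le P(y)$ for every recurrent $y\ge x$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $t_n\to\infty$ such that $\Phi_{t_n}(x)\to x$ and $\Phi_{t_n-1}(x)$ converges to some $y$. Then $\Phi_1(y)=x$, and by (M1)
\[
\Phi^{he}_{t_n}(x)\ge\Phi^{he}_1(\Phi_{t_n-1}(x))\longrightarrow\Phi^{he}_1(y)\gg x .
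\]
By Lemma \ref{bounded} and (M3), the limit $p_h(x)$ exists and is a zero of $b+he$. By (M1), it is nondecreasing in $h$ and in $x$, and $p_h(x)\ge\lim_n\Phi_{t_n}(x)=x$. So $P(x)=\lim_{h\downarrow0}p_h(x)$ exists, is an equilibrium, and satisfies $P(x)\ge x$. Also $P(x)=\Phi_1(P(x))\le\Phi_1(p_h(x))\ll p_h(x)$. This proves (i) and the monotonicity in (iii).

Suppose that $z\ge x$ and $\Phi_\tau(z)\ll z$. For small $h$ we have $\Phi^{he}_\tau(z)\le z$, hence $\Phi^{he}_{k\tau}(x)\le z$ for all $k$. This gives (ii). Finally, $p_h(x)$ is an upper barrier above $P(x)$, so $P(x)\le P(P(x))\le p_h(x)$. Letting $h\downarrow0$ proves (iii).
\end{proof}

Replacing $he$ by $-he$ defines points $q_h(x)$ with $b(q_h(x))=he$. They increase to an equilibrium $Q(x)\le x$, which has the dual properties.

The next lemma is the only place where (H2) is used directly.

\begin{lem}\label{kick}
For each compact set $D$ there are $T,M,h_0>0$ with the following property. For all $x\in D$ and $h\in(0,h_0]$ there are controls $u^\pm$ on $[0,T]$ such that
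\[
\|u^\pm\|\le Mh\qquad\text{and}\qquad he\le\pm\big(\varphi^{x,u^\pm}(T)-\Phi_T(x)\big)\le Mhe .
\]
\end{lem}
\begin{proof}
The vector $R(x,T,u)$ is continuous in $x$ and linear in $u$. If $u$ is extended by zero to $[0,T']$, then $R(x,T',u)=D\Phi_{T'-T}(\Phi_T(x))R(x,T,u)$, so the relation $R\gg0$ is preserved by (M2). By compactness there are one time $T$ and finitely many controls $u_1,\dots,u_n$ such that each $x\in D$ satisfies $R(x,T,u_j)\ge2e$ for some $j$.

By \eqref{gron}, $\Delta(t)=\varphi^{x,\pm hu_j}(t)-\Phi_t(x)$ is $O(h)$. Hence
\[
\dot\Delta=Db(\Phi_t(x))\Delta\pm h\,\sigma(\Phi_t(x))u_j+\rho(t),\qquad\int_0^T|\rho|\,\mathrm dt=o(h),
\]
uniformly for $x\in D$. Variation of constants gives $\Delta(T)=\pm hR(x,T,u_j)+o(h)$. In view of \eqref{unit}, we may take $u^\pm=\pm hu_j$.
\end{proof}

We now come to the central estimate.

\begin{prop}[Quasipotential from recurrent points]\label{key}
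Let $x$ be recurrent. Then $y\acc P(x)$ for every $y\in[x,P(x)]$, and $y\acc Q(x)$ for every $y\in[Q(x),x]$.
\end{prop}
\begin{proof}
We prove the first assertion; the second is dual. Fix a small $\eta>0$ and put $c=p_\eta(x)$. Since $[P(x),c]$ shrinks to $P(x)$ as $\eta\downarrow0$, it suffices to prove
\begin{equation}\label{goal}
V\big(y,[P(x),c]\big)=0 .
\end{equation}
Choose $a$ below the whole forward orbit of $x$, and put $D=[a,c]$. Since $b(c)\ll0$, the orbit of $c$ is strictly decreasing. Therefore $\Phi_t[x,c]\subset D$ for all $t\ge0$. Let $T,M,h_0$ be given by Lemma \ref{kick} for $D$. Let $h\in(0,h_0/2]$ be so small that $\Phi_T(c)+2Mhe\le c$. By recurrence, choose $\tau>T$ with $|\Phi_\tau(x)-x|\le h$. Define
\[
z_0=x,\qquad z_{k+1}=\Phi_\tau(z_k)+2he .
\]
By \eqref{unit} we have $z_1\ge z_0$. Monotonicity then shows that the sequence $(z_k)$ is nondecreasing.

We construct a controlled orbit through points $y_0=y,y_1,y_2,\dots$ such that
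\begin{equation}\label{sand}
x\le z_k\le y_k\le c .
\end{equation}
This holds for $k=0$. Suppose that it holds for $k$. Starting at $y_k$, use the zero control for time $\tau-T$; the point reached lies in $D$. Then use the control $u^+$ of Lemma \ref{kick}, with $2h$ in place of $h$, and call the endpoint $y_{k+1}$. We obtain
\[
z_{k+1}\le\Phi_\tau(y_k)+2he\le y_{k+1}\le\Phi_\tau(c)+2Mhe\le\Phi_T(c)+2Mhe\le c .
\]
This completes the induction. Each step has action at most $2M^2h^2$.

By \eqref{unit} and \eqref{sand}, $\sum_k|z_{k+1}-z_k|\le\ell(c-x)$. So there is an $N$ with $1\le N\le1+\ell(c-x)/h$ and $|z_{N+1}-z_N|\le h$. For this $N$,
\[
\Phi_\tau(z_N)=z_{N+1}-2he\le z_N-he\ll z_N .
\]
Thus $z_N$ is an upper barrier above $x$. Lemma \ref{env}(ii) and \eqref{sand} give $P(x)\le z_N\le y_N\le c$. Consequently
\[
V\big(y,[P(x),c]\big)\le2M^2h^2N\le2M^2h\,\big(h+\ell(c-x)\big).
\]
Since $M$ and $c$ do not depend on $h$, letting $h\downarrow0$ proves \eqref{goal}.
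\end{proof}

Call an order interval $[q,p]$ a \emph{cell} if $q,p\in\E$, $P(q)=p$ and $Q(p)=q$. For a cell we write $p_h=p_h(q)$ and $q_h=q_h(p)$. By Lemma \ref{env},
\begin{equation}\label{cell}
q_h\ll q\le p\ll p_h,\qquad b(q_h)=he,\qquad b(p_h)=-he,\qquad q_h\uparrow q,\quad p_h\downarrow p .
\end{equation}
Let $\C(q,p)$ denote the intersection of all attractors that contain $q$.

\begin{prop}[Quasipotential to minimal quasi-attractors]\label{cells}\leavevmode
\begin{enumerate}[\rm(i)]
\item For every $x\in\R^r$ there is a cell $[q,p]$ with $x\acc q$.
\item The minimal quasi-attractors are exactly the sets $\C(q,p)$, where $[q,p]$ is a cell. Moreover, $\{q,p\}\subset\C(q,p)\subset[q,p]$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The compact invariant set $\omega(x)$ contains a minimal invariant set, and hence a recurrent point $x'$. Put $p'=P(x')$, $q=Q(p')$ and $p=P(q)$. By Lemma \ref{acc} and Proposition \ref{key}, $x\acc x'\acc p'\acc q$. Lemma \ref{env}(iii) and its dual give $q\le p\le P(p')=p'$, and then $q=Q(q)\le Q(p)\le Q(p')=q$. So $[q,p]$ is a cell.

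(ii) Let $[q,p]$ be a cell. By (A2) and \eqref{cell}, $\C(q,p)\subset\bigcap_h[q_h,p_h]=[q,p]$. By Proposition \ref{key}, every $y\in[q,p]$ satisfies $y\acc p$ and $y\acc q$. So, by Lemma \ref{acc}, an attractor that meets $[q,p]$ contains both $q$ and $p$. In particular $p\in\C(q,p)$. If $\C'\subset\C(q,p)$ is a quasi-attractor, then every attractor containing $\C'$ contains $q$, whence $\C(q,p)\subset\C'$. Thus $\C(q,p)$ is minimal.

Conversely, let $\C$ be a minimal quasi-attractor and $x\in\C$. Take the cell given by (i). By Lemma \ref{acc}, every attractor containing $\C$ contains $q$. Hence $\C(q,p)\subset\C$, and minimality gives equality.
\end{proof}

\begin{lem}\label{clopen}
Let $\Sigma$ be the union of $\E$ and all minimal quasi-attractors. A connected subset of $\Sigma$ that meets a minimal quasi-attractor $\C$ is contained in $\C$.
\end{lem}
\begin{proof}
Let $\A\supset\C$ be an attractor. An equilibrium in its basin lies in $\A$. If a minimal quasi-attractor $\C'$ meets the basin, then it meets $\A$, because it is closed and invariant. In that case $\C'\cap\A$ is a quasi-attractor, so $\C'\subset\A$. Therefore $\Sigma\cap\A$ equals the intersection of $\Sigma$ with the basin, and it is both open and closed in $\Sigma$. The connected set thus lies in every such $\A$.
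\end{proof}

\section{The Proof of Main Results}\label{s5}

We first turn Proposition \ref{cells} into estimates for transition probabilities. Only paths near compact sets occur, so no global large deviation principle is needed.

\begin{lem}\label{prob}
Assume {\rm(H1)} and {\rm(H2)}, and let $x$ belong to no minimal quasi-attractor. Then there are an open set $U$, an open ball $B$ about $x$ disjoint from $U$, and $\kappa,T,N>0$ such that, for all small $\eps$,
\begin{align}
\PP\{X^{\eps,y}_T\in U\}&\ge\tfrac14\exp\big(-\kappa/(2\eps^2)\big)&&\text{for all }y\in B,\label{low}\\
\PP\{X^{\eps,y}_T\notin U\}&\le2rN\exp(-\kappa/\eps^2)&&\text{for all }y\in U.\label{up}
\end{align}
\end{lem}
\begin{proof}
By Proposition \ref{cells}, there is a cell $[q,p]$ with $x\acc q$, and $x\notin\C(q,p)$. So some attractor contains $q$ but not $x$. By (A1) there are a bounded open set $U\ni q$ and $\tau>0$ with $x\notin\overline U$ and $\Phi_\tau(\overline U)\subset U$. Choose $\rho>0$ such that the $\rho$-neighborhood of $\Phi_\tau(\overline U)$ lies in $U$.

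Take a closed ball containing the $\rho$-neighborhood of $\bigcup_{t\le\tau}\Phi_t(\overline U)$. On this ball, let $L$ be a Lipschitz constant for $b$ and let $S>0$ bound $\|\sigma\|^2$. For $y\in U$, let $\zeta$ be the first time at which $|X^{\eps,y}_t-\Phi_t(y)|=\rho$. If $\zeta\le\tau$, Gronwall's inequality gives
\[
\sup_{t\le\zeta}\Big|\eps\int_0^t\sigma(X^{\eps,y}_s)\,\mathrm dW_s\Big|\ge\rho\exp(-L\tau).
\]
Up to time $\zeta\wedge\tau$, each coordinate of this martingale has quadratic variation at most $\eps^2S\tau$. The exponential martingale inequality yields
\[
\PP\{X^{\eps,y}_\tau\notin U\}\le\PP\{\zeta\le\tau\}\le2r\exp(-\kappa/\eps^2),\qquad\kappa=\frac{\rho^2\exp(-2L\tau)}{2rS\tau}.
\]
By the Markov property, \eqref{up} holds with this $\kappa$ for every integer $N\ge1$ and $T=N\tau$.

Since $x\acc q$, there is a control $u$ with $\|u\|^2\le\kappa/2$ that takes $x$ as close to $q$ as we wish. As $q$ is an equilibrium, we may extend $u$ by zero for a time less than $\tau$ so that its duration is $T=N\tau$ and $\varphi^{x,u}(T)\in U$. Define $\widetilde\PP$ by the density
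\[
Z=\exp\Big(\frac1\eps\int_0^T\langle u,\mathrm dW\rangle-\frac{\|u\|^2}{2\eps^2}\Big),\qquad\text{for which}\quad\mathbb EZ^2=\exp(\|u\|^2/\eps^2).
\]
By Girsanov's theorem, under $\widetilde\PP$ the process $X=X^{\eps,y}$ solves $\mathrm dX=(b(X)+\sigma(X)u)\,\mathrm dt+\eps\sigma(X)\,\mathrm d\widetilde W$, where $\widetilde W$ is a Wiener process. Until $X$ leaves a fixed small tube about $\varphi^{x,u}$, Gronwall's inequality gives
\[
|X_t-\varphi^{x,u}(t)|\le M'\Big(|y-x|+\eps\sup_{s\le t}\Big|\int_0^s\sigma(X)\,\mathrm d\widetilde W\Big|\Big),
\]
with $M'$ independent of $y$ and $\eps$. By Doob's inequality, $\widetilde\PP\{X_T\in U\}\ge1/2$ for all small $\eps$ and all $y$ in a small ball $B$ about $x$, which we take disjoint from $U$. The Cauchy--Schwarz inequality gives $1/4\le\PP\{X_T\in U\}\,\mathbb EZ^2$, and \eqref{low} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
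Let $x$ belong to no minimal quasi-attractor, and apply Lemma \ref{prob}. By stationarity,
\[
\int_{\R^r\setminus U}\PP\{X^{\eps,y}_T\in U\}\,\mu^\eps(\mathrm dy)=\int_U\PP\{X^{\eps,y}_T\notin U\}\,\mu^\eps(\mathrm dy).
\]
Since $B\subset\R^r\setminus U$, the bounds \eqref{low} and \eqref{up} give
\begin{equation}\label{ball}
\mu^\eps(B)\le8rN\exp\big(-\kappa/(2\eps^2)\big).
\end{equation}
Covering $G$ by finitely many such balls and decreasing the exponent proves the first assertion.

If $\mu^{\eps_n}\to\mu$ weakly, then $\mu(B)\le\liminf_n\mu^{\eps_n}(B)=0$ by \eqref{ball}, so $x\notin\supp\mu$. Thus $\supp\mu$ lies in the union of the minimal quasi-attractors. Lemma \ref{clopen} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)--(iii)]
By Proposition \ref{cells}, $\C=\C(q,p)$ for a cell $[q,p]$, and $q$ and $p$ are the least and greatest elements of $\C$. The last sentence of (i) is \eqref{cell}.

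(i) Let $\pi_Y$ denote the nearest-point projection onto a compact convex set $Y$. Suppose that $Y$ is positively invariant for a vector field $g$ and that $z=\pi_Y(z+g(z))$. Then $\langle g(z),y-z\rangle\le0$ for all $y\in Y$. Letting $y$ tend to $z$ along the forward orbit of $z$ gives $g(z)=0$.

On $[q_h,p_h]$ define
\[
F_0(z)=\pi_{[q_h,p]}(z+b(z)-he),\qquad F_1(z)=\pi_{[q,p_h]}(z+b(z)+he).
\]
The interval $[q,p_h]$ is positively invariant for $b+he$. So a fixed point $z$ of $F_1$ is a zero of $b+he$ in $[q,p_h]$. It satisfies $z\ge\Phi^{he}_t(q)\to p_h$, and hence $z=p_h$. Likewise, $q_h$ is the only possible fixed point of $F_0$. Apply Lemma \ref{browder} to $F_t=(1-t)F_0+tF_1$. We obtain a continuum $\Gamma_h\subset[q_h,p_h]$ containing $q_h$ and $p_h$, each point of which is fixed by some $F_t$.

Along a sequence $h\downarrow0$, the sets $\Gamma_h$ converge in the Hausdorff metric to a continuum $\Gamma\subset[q,p]$ containing $q$ and $p$. The intervals $[q_h,p]$ and $[q,p_h]$ decrease to $[q,p]$, so the corresponding projections converge locally uniformly. Hence $z=\pi_{[q,p]}(z+b(z))$ for every $z\in\Gamma$. Since $[q,p]$ is positively invariant for $b$, we get $\Gamma\subset\E$. By Lemma \ref{clopen}, $\Gamma\subset\C$.

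(ii) If $q=p$, the intervals $[q_h,p_h]$ are positively invariant neighborhoods shrinking to $p$. So $p$ is Lyapunov stable. If $p$ is the only equilibrium in $[q_h,p_h]$, the monotone orbits of $q_h$ and $p_h$ both converge to $p$. By (M1), the whole interval is then attracted uniformly.

(iii) By (ii) we may assume $q<p$. The closure of the forward orbit of $q$ under $\Phi^{he}$ is a totally ordered continuum in $[q,p_h]$. It contains $q$ and $p_h$, and $b+he\ge0$ on it by (M2). A Hausdorff limit as $h\downarrow0$ is a totally ordered continuum $J\subset[q,p]$ containing $q$ and $p$, on which $b\ge0$.

Suppose that $z\in J$ and $b(z)\ne0$. Then $z<\Phi_t(z)$ for small $t>0$, so $w=\Phi_1(z)$ satisfies $w\ll\Phi_t(w)$. Thus $w$ is a lower barrier below $p$, and $z\le w\le Q(p)=q$ by the dual of Lemma \ref{env}(ii). This forces $z=q$, a contradiction. Hence $J\subset\E$, and $J\subset\C$ by Lemma \ref{clopen}.

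The functional $\ell$ is injective on $J$, so $J$ is an arc. By strong monotonicity it is totally ordered by $\ll$. Each point of $J$ lies in the interior of arbitrarily small positively invariant order intervals, with endpoints chosen among $J$, the $q_h$ and the $p_h$. So each point of $J$ is Lyapunov stable.

Finally, let $y\in\C$. Its backward orbit stays in $\C$, so $\alpha(y)$ is a nonempty compact invariant subset of $[q,p]$. Let $w$ be the least point of $J$ with $\alpha(y)\le w$. If $w\notin\alpha(y)$, then $w\ne q$, and invariance and strong monotonicity give $\alpha(y)\ll w$. This contradicts the minimality of $w$. So the Lyapunov stable equilibrium $w$ belongs to $\alpha(y)$, which forces $y=w$. Therefore $\C=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(iv)]
Let $b$ be analytic, and suppose that $[q,p]$ is a cell with $q\ne p$. We derive a contradiction in three steps.

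\smallskip
\emph{Step 1: reduction to $q\ll p$.} Let $H$ be the linear span of $[0,p-q]$, and put $K_0=K\cap H$. The convex set $[0,p-q]$ is symmetric about its midpoint. So this midpoint, and with it $e_0=p-q$, lies in the interior of $K_0$ relative to $H$. Since $[q,p]$ is positively invariant, $b([q,p])\subset H$. By analyticity, $b(q+H)\subset H$. Hence the flow restricts to an analytic dissipative flow on $q+H$, which is monotone for $K_0$. Let $P_0$ and $Q_0$ be the maps of Lemma \ref{env} for this flow, built from a large multiple of $e_0$. We claim that $P_0(q)=p$.

As $e_0$ is bounded above by a multiple of $e$, (M1) gives $P_0(q)\le P(q)=p$. For the converse, let $c\ge q$ be any of the points that decrease to $P_0(q)$ in Lemma \ref{env}. Then $c-\Phi_1(c)$ lies in the relative interior of $K_0$. Put $w_k=\pi_{[q,p]}(\Phi^{he}_k(q))$. The points $\Phi^{he}_k(q)$ lie in $[q,p_h]$, which shrinks to $[q,p]$. Therefore
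\[
\sup_k|w_{k+1}-\Phi_1(w_k)|\to0\qquad\text{as }h\downarrow0 .
\]
These differences belong to $H$. So for small $h$ we have $w_{k+1}\le\Phi_1(w_k)+c-\Phi_1(c)$ for all $k$. Since $w_0=q\le c$, induction gives $w_k\le c$ for all $k$. Letting $k\to\infty$ and then $h\downarrow0$ yields $p\le c$, and the claim follows.

Dually, $Q_0(p)=q$. So $[q,p]$ is a cell of the restricted flow, and we may assume from now on that $q\ll p$.

\smallskip
\emph{Step 2: signs of $b$ near $p$.} We show that every small closed ball $B$ about $p$ has the following properties:
\begin{enumerate}[(a)]
\item every equilibrium in $B$ is $\le p$;
\item every $z\in B$ with $b(z)\ll0$ is $\ge p$;
\item no $z\in B$ satisfies $b(z)\gg0$.
\end{enumerate}
By Lemma \ref{clopen}, the component of $p$ in $\E$ lies in $[q,p]$. By Lemma \ref{loj}, it is a neighborhood of $p$ in $\E$. This gives (a). Points near $p$ lie above $q$, so (b) follows from Lemma \ref{env}(ii) and $P(q)=p$.

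If (c) fails for arbitrarily small balls, there are $a_n\to p$ with $b(a_n)\gg0$. As $p\ll p_h$, we can choose $h_n\to0$ with $a_n\le p_{h_n}$ for large $n$. The orbit of $a_n$ increases to an equilibrium $a_n'\in[a_n,p_{h_n}]$, and $a_n'\to p$. By (a), $a_n\le a_n'\le p$ for large $n$. Since $a_n$ is a lower barrier, $a_n\le Q(p)=q$. This contradicts $a_n\to p\gg q$.

\smallskip
\emph{Step 3: a parity count.} By the theorems of Sard and Fubini, there is $v\gg0$ such that $-sv$ is a regular value of $b$ for almost every $s>0$. Put
\[
Z_s=\{z\in B:b(z)=-sv\}.
\]
The set of $s\in[0,1]$ for which $Z_s$ contains a critical point of $b$ is a null set, and it is the projection of a compact semianalytic set. By Lemma \ref{loj} it is finite. So $Z_s$ consists of regular points for all small $s>0$. By (b), $Z_s\ge p$. Together with (a), this shows that the points of $Z_s$ tend uniformly to $p$ as $s\downarrow0$.

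Fix $h$ with $Y=[p,p_h]\subset B$. For small $s>0$, $Z_s$ is exactly the set of zeros of $b+sv$ in $Y$. Also $b(p)+sv\gg0\gg b(p_h)+sv$, so $\Phi^{sv}_t$ maps $Y$ into its interior for $t>0$. Hence $b+sv$ has no zero on $\partial Y$ and never points out of the convex set $Y$. For $z_0\in\Int Y$, the linear homotopy from $b+sv$ to $z\mapsto z_0-z$ therefore has no zero on $\partial Y$. The degree of $b+sv$ on $\Int Y$ is thus $(-1)^r$, and $Z_s$ has an \emph{odd} number of points.

By the implicit function theorem, there are $s_0>0$ and an odd $n$ such that $Z_s=\{z_1(s),\dots,z_n(s)\}$ for $0<s<s_0$, where the $z_j$ are continuous and have disjoint graphs. These graphs are the components of a semianalytic set. By Lemma \ref{loj}, for small $s$,
\[
z_j(s)=\theta_j(s^{1/k_j}),
\]
where $\theta_j$ is analytic near $0$ and $\theta_j(0)=p$. We take $k_j$ minimal, that is, equal to the least common denominator of the exponents of $s$ in this expansion. By analytic continuation,
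\[
b(\theta_j(t))=-t^{k_j}v\qquad\text{for all small }t\text{ of either sign}.
\]
If $k_j$ were odd, negative $t$ would violate (c). So every $k_j$ is even. Then $\theta_j(-s^{1/k_j})\in Z_s$ for small $s$, and by continuity this curve equals $z_{j^*}(s)$ for one index $j^*$. The expansions of $z_j$ and $z_{j^*}$ have the same exponents. Hence $k_{j^*}=k_j$, $\theta_{j^*}(t)=\theta_j(-t)$ and $j^{**}=j$. Moreover $j^*\ne j$, since otherwise $\theta_j$ would be even and $k_j$ would not be minimal. So $j\mapsto j^*$ is an involution without fixed points on a set of odd size, which is impossible.

\smallskip
We conclude that $\C=\{p\}$. By Lemma \ref{clopen}, $\{p\}$ is a component of $\E$. The set $\E\subset\Lambda$ is compact and locally connected, so its components are open in $\E$ and finite in number. Thus $p$ is isolated in $\E$, and it is asymptotically stable by (ii). Finiteness follows as well.
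\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thmA}, each component of $\supp\mu$ lies in a minimal quasi-attractor. Assertion (i) now follows from Theorem \ref{thmB}(iii). If $\E$ is totally disconnected, Theorem \ref{thmB}(i) forces $q=p$. Then Theorem \ref{thmB}(ii) gives assertion (ii), and also (iii) when $\E$ is finite. The analytic case is Theorem \ref{thmB}(iv).
\end{proof}

\section{Applications to Stochastic Biochemical Control Circuits}\label{s6}

In this section $K=\R^r_+$ and $r\ge2$. Consider the positive feedback circuit with one scalar noise, acting on the first equation only:
\begin{equation}\label{circuit}
\begin{cases}
\mathrm dx_1=(f(x_r)-\alpha_1x_1)\,\mathrm dt+\eps\,\sigma_1(x)\,\mathrm dW_t,\\
\mathrm dx_j=(x_{j-1}-\alpha_jx_j)\,\mathrm dt,\qquad2\le j\le r.
\end{cases}
\end{equation}
Here $\alpha_j>0$, and $f$ is any bounded nondecreasing $C^1$ function. The function $\sigma_1$ is locally Lipschitz and satisfies $0<\sigma_1^2(x)\le c(1+|x|^2)$. We allow $f$ to be constant on intervals, in which case the flow is not strongly monotone. Put
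\[
\phi=\alpha_1\cdots\alpha_r,\qquad g(z)=f(z)-\phi z,\qquad\mathcal V_0=(\alpha_2\cdots\alpha_r,\ \alpha_3\cdots\alpha_r,\ \dots,\ \alpha_r,\ 1)^T .
\]
The equilibria of the drift are the points $z\mathcal V_0$ with $g(z)=0$. Call a connected component $[z_-,z_+]$ of $g^{-1}(0)$ \emph{admissible} if $g$ takes positive values arbitrarily close to $z_-$ on its left, and negative values arbitrarily close to $z_+$ on its right.

\begin{prop}\label{app}
System \eqref{circuit} has zero-noise limits. The support of each of them consists of Lyapunov stable equilibria $z\mathcal V_0$ with $z$ in an admissible component.
\end{prop}
\begin{proof}
The drift is cooperative, and it is a bounded perturbation of $Ax$, where $A$ is a triangular matrix with eigenvalues $-\alpha_j$. Let $S$ be the positive definite solution of $A^TS+SA=-I$, and put $\Psi(x)=x^TSx$. Then $L_\eps\Psi\le c_1-|x|^2/2$ for all small $\eps\ge0$. This gives (H1) and, by Remark \ref{rmkH}(ii), the existence of zero-noise limits. The arrows $1\to2\to\dots\to r$ are present at every point, so (H2) holds by Remark \ref{rmkH}(i)(c).

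Let $\C$ be a minimal quasi-attractor, with $q=z_-\mathcal V_0$ and $p=z_+\mathcal V_0$. By Theorem \ref{thmB}(i), $g=0$ on $[z_-,z_+]$. If $z_-<z_+$, then $f'=\phi>0$ on this interval. So $Db$ is irreducible on the positively invariant convex set $[q,p]$, and the flow is strongly monotone there. By Theorem \ref{thmB}(ii),(iii), $\C$ consists of Lyapunov stable equilibria in either case.

If $b(x)\ll0$, then $f(x_r)<\alpha_1x_1<\alpha_1\alpha_2x_2<\dots<\phi x_r$, that is, $g(x_r)<0$. Applying this to the points $p_h$, and the dual statement to the points $q_h$, shows that $[z_-,z_+]$ is an admissible component. Theorem \ref{thmA} finishes the proof.
\end{proof}

For the Griffith nonlinearity $f(z)=\operatorname{sgn}(z)|z|^n/(1+|z|^n)$ with $n\ge1$, the function $g$ has finitely many zeros. The admissible ones are those at which $g$ changes from positive to negative. Hence the classification in \cite[Section 6]{JSW}, obtained there with independent noises in all $r$ equations, remains valid for \eqref{circuit}.

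We close with two examples that show the limits of the results. Both have zero-noise limits, by Remark \ref{rmkH}(ii) with $\Psi=|x|^2$.

\begin{exa}[Lyapunov stability can fail for reducible systems]\label{ex1}
Let $k(y)=0$ for $|y|\le1$ and $k(y)=y\exp(-1/(y^2-1))$ for $|y|>1$. Take $\sigma=I$ and
\[
\dot x_1=-x_1^3,\qquad\dot x_2=x_1-k(x_2).
\]
This system is $C^\infty$, cooperative and dissipative, with $\Lambda=\E=\{0\}\times[-1,1]$. If $x_1(0)>0$, then $x_1(t)=(x_1(0)^{-2}+2t)^{-1/2}$ is not integrable. Since $\dot x_2\ge x_1$ while $x_2\le1$, the coordinate $x_2$ eventually exceeds $1$, and the orbit then converges to $(0,1)$. By symmetry, orbits with $x_1(0)<0$ converge to $(0,-1)$. So \emph{no} equilibrium is Lyapunov stable, and every zero-noise limit is carried by unstable equilibria. In particular, analyticity cannot be replaced by smoothness in Corollary \ref{cor}(iii).

The support need not be one-dimensional either. For $\dot x_i=-k(x_i)$, $i=1,2$, with $\sigma=I$, the stationary measures are Gibbs measures, and they converge to the uniform distribution on $[-1,1]^2$.
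\end{exa}

\begin{exa}[Hypothesis (H2) cannot be dropped]\label{ex2}
Take
\[
b(x)=(-x_1+2\tanh x_2,\ -x_2+2\tanh x_1)^T,\qquad\sigma=(1,-1)^T .
\]
The drift is analytic, cooperative, irreducible and dissipative, and the noise vanishes nowhere. The line $x_2=-x_1$ is invariant for \eqref{sde}, and on it $\mathrm dx_1=-(x_1+2\tanh x_1)\,\mathrm dt+\eps\,\mathrm dW_t$. The stationary measures of this scalar equation converge to the Dirac measure at the origin. But the origin is a saddle, with eigenvalues $1$ and $-3$. Here (H2) fails, because $R(0,T,u)$ is always a multiple of $(1,-1)^T$.
\end{exa}

\end{document}
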